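\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}_q}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ep}{\epsilon}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}

\begin{document}
\title[Best constants for paraboloids]{Best Constants in Extension Theorems for Paraboloids over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iosevich and Koh found the range of $p$, up to the endpoint, in which the extension operator for the paraboloid in $\F^d$, $d\ge4$ even, is bounded from $L^p$ to $L^4$. We compute the norm of this operator exactly, for every even $d\ge6$, every odd $q$ and every $p$, and we find all maximizers when $p>4/3$. At the endpoint $p=4d/(3d-2)$ the fourth power of the norm is $1+(q-1)q^{1-d}$, and only Gaussians attain it. Dimension four is an exception: for large $q$ the endpoint value is $3\sqrt2/4$, and the maximizers are supported on two parallel lines. For large $q$ we also treat all $L^p-L^r$ estimates with $r>\max\{2+4/d,p'\}$, and show that every maximizer is a Gaussian or is lifted from the parabola.
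\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Two questions can be asked about an extension inequality
$$\|(fd\sigma)^\vee\|_{L^r}\le C\|f\|_{L^p(S,d\sigma)}.$$
One is to find the admissible exponents. The other is to find the least constant $C$ and the functions which attain it. For the Euclidean paraboloid, Foschi (\cite{Fo07}) proved that Gaussians are maximizers when $p=2$ in the two lowest dimensions, while Christ and Quilodr\'an (\cite{CQ14}) showed that they are not even critical points when $p\ne1,2$.

Over finite fields the first question goes back to Mockenhaupt and Tao (\cite{MT04}). For the paraboloid in even dimensions $d\ge4$, the main theorem of Iosevich and Koh (\cite{IK10}) is the $L^p-L^4$ estimate for $p\ge 4d/(3d-2)$, with the loss of an arbitrarily small power of the size of the field. This range of $p$ is optimal. A.~Lewko and M.~Lewko (\cite{LL12}) replaced the loss by an unspecified constant. The optimal $L^2-L^{2+4/d}$ estimate was then obtained by Iosevich, Koh and Lewko (\cite{IKL20}) for $d\ge8$, by Lewko (\cite{Le26}) for $d=6$, and by Rudnev and Shkredov (\cite{RS18}) for $d=4$ over prime fields. The second question was taken up by Gonz\'alez-Riquelme and Oliveira e Silva (\cite{GO24}), who found the best $L^2-L^6$ constant for the parabola and the best $L^2-L^4$ constant for the paraboloid in three dimensions. See \cite{Bi25}, \cite{GI25} and \cite{Ro26} for other varieties. To our knowledge, the best constant in the theorem of Iosevich and Koh was not known in any dimension. In this paper we replace their estimate by an identity and describe the cases of equality.

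We first fix notation. Let $\F$ be a field of odd order $q$ and $\chi$ a non-trivial additive character. Throughout, $d$ is even, and
$$n=d-1,\qquad V=\F^n,\qquad Q(x)=x\cdot x,\qquad N=q^{\frac{d-2}2},$$
so that $|V|=qN^2$. The paraboloid is $S=\{(x,Q(x)):x\in V\}$. It carries the normalized counting measure $d\sigma$, and we regard functions on $S$ as functions on $V$. For $v\in\F^d$ we write $\underline v$ for the first $n$ coordinates. For $m=(\xi,t)\in V\times\F$ put
$$Tf(m)=\sum_{x\in V}f(x)\chi(\xi\cdot x+tQ(x)),\qquad (fd\sigma)^\vee=q^{-n}Tf.$$
The measure $dm$ is the counting measure on $\F^d$, and $\E$ denotes an average. In the proofs we use the norms
$$\|f\|_p^p=\sum_{x\in V}|f(x)|^p,\qquad \|Tf\|_r^r=\E_m|Tf(m)|^r.$$
We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $q$.

\section{Best constants and statement of results}
Let $R^*(p\to r)$ be the least constant for which
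$$\|(fd\sigma)^\vee\|_{L^r(\F^d,dm)}\le R^*(p\to r)\|f\|_{L^p(S,d\sigma)}$$
holds for all $f$. A \emph{maximizer} is a nonzero $f$ giving equality. The \emph{symmetries} of the inequality are the translations of $V$ and the multiplications by \emph{Gaussians} $c\,\chi(\xi\cdot x+tQ(x))$, $c\neq0$. We put
$$\ep=\frac r{p'}-1,\qquad \kappa=(q-1)q^{-n(r-2)/2},\qquad K=K_d(p,r)=\max_{f\ne0}\frac{\|Tf\|_r^r}{\|f\|_p^r}.$$
Then $R^*(p\to r)^r=q^{1-n\ep}K$.

A subspace of $V$ is \emph{isotropic} if $Q$ vanishes on it. The letter $H$ always denotes a maximal isotropic subspace. Since $n$ is odd, $|H|=N$ and $H^\perp=H\oplus\F e$ with $Q(e)\ne0$. A \emph{lift} of a function $a$ on $\F$ is a function supported on $H^\perp$ and given there by $f(h+se)=a(s)$. Lifting multiplies the quotient which defines $K_2$ by $N^\ep$. Testing with lifts and with $f=1$ (see (\ref{gauss}) below), we get
\begin{equation}\label{lower}
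K\ge N^\ep K_2(p,r)\ge N^\ep\qquad\mbox{and}\qquad K\ge(1+\kappa)q^{n\ep-1}.
\end{equation}
A point mass gives $K\geq1$.

\begin{remark}\label{mono}
The norm in $L^p(S,d\sigma)$ increases with $p$. Hence, if the maximizers for one value of $p$ are exactly the Gaussians, then the same is true for all larger $p$, and $R^*(p\to r)^r=1+\kappa$ for those $p$.
\end{remark}

\subsection{The best $L^p-L^4$ constant}
For $r=4$ we have $\ep=3-4/p$ and $\kappa=(q-1)q^{1-d}$. Put
$$\ep_*=\frac2d\bigl(1-\log_q(1+\kappa)\bigr).$$

\begin{theorem}\label{main}
Let $d\ge6$ be even. For every odd $q$ and every $1\le p\le\infty$,
$$R^*(p\to4)^4=\max\left\{q^{1-(d-1)\ep},\ q^{1-d\ep/2},\ 1+(q-1)q^{1-d}\right\}.$$
Up to symmetries, the maximizers are the functions $\one_H$ if $0<\ep<\ep_*$, the function $1$ if $\ep>\ep_*$, and both kinds if $\ep=\ep_*$. In particular,
$$R^*(p\to4)^4=1+\frac{q-1}{q^{d-1}}\quad\mbox{for all}\quad p\ge\frac{4d}{3d-2},$$
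and in this range the maximizers are exactly the Gaussians.
\end{theorem}

Thus for $d\ge6$ the constant in the theorem of Iosevich and Koh is less than $1.003$, whatever the field and the dimension.

\subsection{The best $L^p-L^r$ constant}
Over large fields we can reduce the general problem to the parabola.

\begin{theorem}\label{general}
Let $d\ge4$ be even, $2+4/d<r<\infty$ and $\ep_0>0$. There is $q_0=q_0(d,r,\ep_0)$ such that for $q\ge q_0$ and all $p$ with $\ep\ge\ep_0$,
$$R^*(p\to r)^r=\max\left\{q^{1-d\ep/2}K_2(p,r),\ 1+\kappa\right\}.$$
Up to symmetries, every maximizer is the function $1$ or a lift of a maximizer for $K_2(p,r)$. If $p$ is fixed with $\ep>2/d$, then for large $q$ the maximizers are exactly the Gaussians.
\end{theorem}

The last statement applies to $p=2$ and $r=2d^2/(d^2-2d+2)$, the other even-dimensional estimate of \cite{IK10}. We prove nothing about best constants for $r\le2+4/d$.

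\subsection{The best $L^p-L^4$ constant in four dimensions}
The formula of Theorem \ref{main} is false for $d=4$, where a fourth term appears.

\begin{theorem}\label{four}
Let $d=4$. There is an absolute constant $q_0$ such that for $q\ge q_0$ and every $1\le p\le\infty$,
$$R^*(p\to4)^4=\max\left\{q^{1-3\ep},\ q^{1-2\ep},\ \tfrac34\,2^\ep q^{1-2\ep},\ 1+(q-1)q^{-3}\right\}.$$
For $p>4/3$ every maximizer is, up to symmetries, one of $\one_H$, $\one_H+\zeta\one_{H+e}$ and $1$, where $|\zeta|=1$ and $e\in H^\perp\setminus H$. These give the last three terms respectively. In particular $R^*(\frac85\to4)^4=3\sqrt2/4$.
\end{theorem}

\begin{remark}
The lower bound in Theorem \ref{four} holds for every $q$, so Gaussians are not maximizers at $p=8/5$ for any $q\ge5$. We expect equality for every odd $q$, but we have not proved this, and we have not computed $q_0$. The proof of Theorem \ref{main} needs $4d/(3d-2)\le3/2$, which fails for $d=4$.
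\end{remark}

\subsection{Outline of the paper}
Section 3 uses Gauss sums to bound some incidence operators. Theorem \ref{main} is proved in Section 4, by examining the Euler--Lagrange equation at a point where a maximizer is largest. That proof uses no earlier extension estimate. Sections 5 and 6 contain the proofs of Theorems \ref{general} and \ref{four}.

\section{Exponential sums and incidence operators}
Let $\eta$ be the quadratic character and $G=\sum_{t\ne0}\eta(t)\chi(t)$, so that $|G|=q^{1/2}$. As $n$ is odd, completing the square gives (see \cite{IK10})
\begin{equation}\label{gauss}
\sum_{x\in V}\chi(\xi\cdot x+tQ(x))=G^n\eta(t)\chi\Bigl(-\frac{Q(\xi)}{4t}\Bigr)\qquad(t\ne0).
\end{equation}
Thus $|(d\sigma)^\vee(\xi,t)|$ equals $1$ at the origin, $q^{-n/2}$ if $t\ne0$, and $0$ elsewhere.

Let $Z=\{x\in V:Q(x)=0\}$, and let $P$ be multiplication by $\one_Z$. On real functions on $V$, let $M_0$ and $M_1$ be the operators with kernels
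$$M_0(y,z)=\one_{y\cdot z=0}-q^{-1},\qquad M_1(y,z)=\one_{y\cdot z=Q(y)}-q^{-1},$$
and let $W=\frac13(M_0+M_1+M_1^{T})$. The splitting of $V$ along $Z$, and part (a) of the next lemma for sets, are taken from \cite{IKL20}.

\begin{lemma}\label{spec}
Let $b=\frac13+\frac{2q-3}{3\sqrt q}$. For every real $g$ on $V$,
\begin{itemize}
\item[(a)] $\|(1-P)M_1g\|_2\le N\|g\|_2$;
\item[(b)] $\langle M_0Pg,Pg\rangle\le(1-q^{-1})N\|Pg\|_2^2$;
\item[(c)] $\langle Wg,g\rangle\le bN\|g\|_2^2$.
\end{itemize}
Moreover $\langle W1,1\rangle=(q-1)N^2$, and $W1=\frac23(q-1)N^2\delta_0+\frac13\omega$ with $|\omega|\le N$.
\end{lemma}

\begin{proof}
The hyperplanes $\{z:y\cdot z=Q(y)\}$, $y\notin Z$, are distinct. The corresponding rows of $M_1$ are orthogonal when the hyperplanes are not parallel. Within a parallel class their Gram matrix is $q^{n-1}I-q^{n-2}J$, where $J$ is the matrix of ones. Since $q^{n-1}=N^2$, this proves (a).

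Let $\cI$ be the space of real functions invariant under all dilations $x\mapsto sx$, $s\ne0$. The operators $P,M_0,M_1$ commute with dilations, so they preserve $\cI$ and $\cI^\perp$. On $\cI^\perp$ we have $M_0=0$ and $PM_1=PM_0=0$. There (b) is trivial, and (c) follows from (a) because $b\geq 2/3$.

On $\cI$ the Fourier transform $\cF g(\xi)=q^{-n/2}\sum_xg(x)\chi(\xi\cdot x)$ is a symmetric involution. Expanding the kernels in characters, we find on $\cI$ that
\begin{equation}\label{onI}
M_0=\frac N{\sqrt q}(q-1)\cF,\qquad M_1=\frac N{\sqrt q}(qP-1)\cF.
\end{equation}
Let $g=Pg\in\cI$ be a unit vector with $P\cF g=cg$. For $y,z\in Z$ we have $M_0(y,z)=\one_Z(y-z)-q^{-1}$. By (\ref{gauss}), the sum $\sum_x(\one_Z(x)-q^{-1})\chi(\xi\cdot x)$ vanishes for $\xi\in Z$ and has modulus $N$ otherwise. Therefore
$$\frac{q-1}{\sqrt q}|c|=N^{-1}|\langle M_0g,g\rangle|\le\|(1-P)\cF g\|_2^2=1-c^2,$$
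which means that $|c|\le q^{-1/2}$. Hence $\|P\cF P\|\le q^{-1/2}$ on $\cI$, and (b) follows. Any two orthogonal projections satisfy $\|P+P'\|\le1+\|PP'\|$. With $P'=\cF P\cF$ we get, for $g\in\cI$,
$$2\langle P\cF g,g\rangle\le\|Pg\|_2^2+\|P\cF g\|_2^2\le(1+q^{-1/2})\|g\|_2^2.$$
This gives (c), since by (\ref{onI})
$$\langle Wg,g\rangle=\frac N{3\sqrt q}\bigl((q-3)\langle\cF g,g\rangle+2q\langle P\cF g,g\rangle\bigr).$$
Finally $M_01=M_11=(q-1)N^2\delta_0$, and by (\ref{gauss}) the function $\omega=M_1^T1$ is given by $\omega(z)=q^{-1}G^n\sum_{t\ne0}\eta(t)\chi(-tQ(z)/4)$.
\end{proof}

\section{Proof of the $L^p-L^4$ identity (Theorem \ref{main})}
If $\ep\le0$, the Hausdorff--Young inequality gives $K=1$, as required. Since $\ep_*<1/3$, Remark \ref{mono} allows us to assume that $0<\ep\le1/3$, that is, $4/3<p\le3/2$. By orthogonality,
\begin{equation}\label{rect}
\|Tf\|_4^4=\Lambda_4(f):=\sum_{x\in V}\sum_{y\cdot z=0}f(x)\overline{f(x+y)f(x+z)}f(x+y+z).
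\end{equation}
The main point is the following estimate for the terms with $x=0$.

\begin{lemma}\label{key}
Let $d\ge6$ be even, and let $\rho:V\to[0,1]$ satisfy $\sum\rho=\lambda N$ with $\lambda\ge1$. Then
$$\Sigma:=N^{-2}\sum_{y\cdot z=0}\bigl(\rho(y)\rho(z)\rho(y+z)\bigr)^{2/3}\le\lambda^{2-\ep_*}.$$
Equality requires $\rho=1$ or $\rho=\one_H$ for some $H$.
\end{lemma}

We postpone the proof and deduce the theorem. Let $f$ be a maximizer. By (\ref{rect}), so is $\phi=|f|$. After a symmetry we have $\phi\le\phi(0)=1$. Put $\rho=\phi^p$, and define $\lambda>0$ and $\Sigma$ as above. The derivative of $\Lambda_4(\phi)-K\|\phi\|_p^4$ with respect to $\phi(0)$ vanishes, and $\phi\le\rho^{2/3}$. Hence
\begin{equation}\label{EL}
K(\lambda N)^{2-\ep}=\sum_{y\cdot z=0}\phi(y)\phi(z)\phi(y+z)\le N^2\Sigma.
\end{equation}
With $w=y+z$, each term of $\Sigma$ is the geometric mean of
\begin{equation}\label{pairs}
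\rho(y)\rho(z),\qquad\rho(y)\rho(w),\qquad\rho(z)\rho(w),
\end{equation}
and each of these three pairs of points determines the triple. So $\Sigma\le\lambda^2$. Since $K\ge N^\ep$, (\ref{EL}) now shows that $\lambda\ge1$, and Lemma \ref{key} gives
$$K\le N^\ep\lambda^{\ep-\ep_*},\qquad1\le\lambda\le qN.$$
The right side is monotone in $\lambda$, and its values at the two endpoints are $N^\ep$ and $(1+\kappa)q^{n\ep-1}$. Together with (\ref{lower}) this proves the formula. It also forces equality in Lemma \ref{key}, so $|f|=\one_H$ or $|f|=1$. The first case can occur only for $\ep\le\ep_*$, and the second only for $\ep\ge\ep_*$.

It remains to find the phase of $f$. Every nonzero term in (\ref{rect}) must equal $1$. If $|f|=\one_H$, this says that $f/f(0)$ is a character of $H$, which is the restriction of a Gaussian. If $|f|=1$, we regard $f$ as a function on $S$ and use a standard extension argument. The formula $\psi(x-x')=f(x)/f(x')$ defines a function on $S-S$, and this set contains every $v$ with $\underline v\ne0$. If $\underline v$ and $\underline v'$ are linearly independent, then solving two linear equations gives $x\in S$ with $x+v,\,x+v+v'\in S$. Hence $\psi(v+v')=\psi(v)\psi(v')$. For any $v\in\F^d$ put
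$$\Psi(v)=\psi(v+u)/\psi(u),\qquad\underline u\notin\F\underline v.$$
Two choices $u,u'$ with $\underline u,\underline u'$ independent modulo $\underline v$ give the same value, because $\psi(v+u)\psi(u')=\psi(v+u+u')=\psi(v+u')\psi(u)$. Any other two choices can be compared with a third, as $n\ge3$. Taking $\underline u$ outside the span of $\underline v$ and $\underline v'$, we get $\Psi(v+v')=\Psi(v)\Psi(v')$ for all $v,v'$. Thus $\Psi$ is a character of $\F^d$ which extends $\psi$, and $f=f(0)\Psi|_S$ is a Gaussian. This proves Theorem \ref{main}.

\subsection{Proof of Lemma \ref{key}}
Write $\sum_Z\rho=\alpha N$ and $\beta=\lambda-\alpha$. Let the following letters denote the sum $N^{-2}\sum\rho(y)\rho(z)$ over the indicated ordered pairs:
$$\begin{array}{ll}
A:\ y,z\in Z,\ y\cdot z=0;& C_0:\ y,z\notin Z,\ y\cdot z=0;\\
B_0:\ y\notin Z,\ z\in Z,\ y\cdot z=0;& C_1:\ y,z\notin Z,\ y\cdot z=Q(y)\ne Q(z);\\
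B_1:\ y\notin Z,\ z\in Z,\ y\cdot z=Q(y);\quad& C_2:\ y,z\notin Z,\ y\cdot z=Q(y)=Q(z).
\end{array}$$
These classes, together with the transpose of the class $C_1$, are disjoint. Hence
\begin{equation}\label{triv}
A\le\alpha^2,\qquad B_0+B_1\le\alpha\beta,\qquad C_0+2C_1+C_2\le\beta^2.
\end{equation}
Since $\rho^2\le\rho$, Lemma \ref{spec}(a) gives
\begin{equation}\label{inc}
C_1+C_2\le\beta^2/q+\beta,\qquad B_1+C_1+C_2\le\beta\lambda/q+\sqrt{\beta\lambda}.
\end{equation}
Lemma \ref{spec}(b), averaged with $A\le\alpha^2$, gives
\begin{equation}\label{cone}
A\le\alpha^2/s+(1-1/s)\alpha\qquad\mbox{for}\quad1\le s\le q.
\end{equation}

If $y\cdot z=0$ and $w=y+z$, then $y\cdot w=Q(y)$, $z\cdot w=Q(z)$ and $Q(w)=Q(y)+Q(z)$. We split $\Sigma$ according as two, one or none of $y,z$ lie in $Z$, and apply H\"older's inequality to (\ref{pairs}). This yields
$$\Sigma\le A+2B_0^{2/3}C_2^{1/3}+C_0^{1/3}(B_1+C_1)^{2/3}.$$
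Consequently, for all $\tau,\nu>0$,
\begin{equation}\label{amgm}
\Sigma\le A+\frac{4\tau}3B_0+\frac2{3\tau^2}C_2+\frac{\nu^2}3C_0+\frac2{3\nu}(B_1+C_1).
\end{equation}
Taking instead the arithmetic mean of (\ref{pairs}) and using Lemma \ref{spec}(c), we get
\begin{equation}\label{Wb}
\Sigma\le\lambda^2/q+N^{-2}\langle W\rho,\rho\rangle\le\lambda^2/q+b\lambda.
\end{equation}

Put $\lambda_0=(7/5)^3$. Let $\lambda_1=\lambda_0$ for $q=3,5$, and $\lambda_1=\max\{8,q/3\}$ for $q\ge7$. In Cases 1--3 we show that $\Sigma<\lambda^{5/3}$ for $1<\lambda\le\lambda_1$, which suffices there because $\ep_*<1/3$. We shall often use the fact that a positive combination of powers of $\lambda$ is convex in $\log\lambda$.

\medskip\noindent\emph{Case 1: $1\le\lambda\le\lambda_0$.}
Take $\tau=\nu=1$ and $s=3$. By (\ref{triv}) and (\ref{cone}),
$$\Sigma\le A+\tfrac43\alpha\beta+\tfrac23\beta^2\le\tfrac23\lambda^2+\tfrac13-\tfrac13(\alpha-1)^2.$$
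The function $\frac23\lambda^{1/3}+\frac13\lambda^{-5/3}$ equals $1$ at $\lambda=1$ and is less than $0.996$ at $\lambda_0$. So $\Sigma\le\lambda^{5/3}$, strictly if $\lambda>1$. If $\Sigma=\lambda=1$, then $\alpha=A=1$. The support of $\rho$ then spans an isotropic subspace, and $\sum\rho=N$ forces $\rho=\one_H$.

\medskip\noindent\emph{Case 2: $q\ge7$ and $\lambda_0\le\lambda\le8$.}
Take $\tau=5/6$, $\nu=2/3$ and $s=7$. By (\ref{triv})--(\ref{amgm}),
\begin{align*}
\Sigma&\le A+\tfrac{10}9(B_0+B_1)+\tfrac4{27}(C_0+2C_1+C_2)+\tfrac67(C_1+C_2)\\
&\le\tfrac67\lambda+\tfrac17\alpha^2+\tfrac{10}9\alpha\beta+\bigl(\tfrac4{27}+\tfrac6{49}\bigr)\beta^2\le\tfrac67\lambda+0.39\lambda^2.
\end{align*}
The last step holds because $0.247\alpha^2-0.332\alpha\beta+0.119\beta^2\ge0$. The function $\frac67\lambda^{-2/3}+0.39\lambda^{1/3}$ is less than $0.984$ at $\lambda_0$ and less than $0.995$ at $8$.

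\medskip\noindent\emph{Case 3: $8\le\lambda\le q/3$.}
Take $\tau=\frac32\lambda^{-1/3}$ and $\nu=\tau^2$, and write $\beta=u\lambda$. Here $A\le\frac43\alpha$ by (\ref{cone}), and $B_1+C_1+C_2\le(\frac12+\frac56u)\lambda$ by (\ref{inc}). Hence
\begin{align*}
\lambda^{-5/3}\Sigma&\le\tfrac13(1-u)+2u(1-u)+\tfrac{27}{128}u^2+\tfrac8{27}\bigl(\tfrac12+\tfrac56u\bigr)\\
&=\tfrac{13}{27}+\tfrac{155}{81}u-\tfrac{229}{128}u^2<0.994.
\end{align*}

\medskip
For the remaining cases let $\mu=\lambda/(qN)$ be the mean of $\rho$. Since $\kappa\le2/243$ and $q^{(d-4)/2}\ge d/2$, we have $N\ep_*\ge0.99q$. Therefore
\begin{equation}\label{target}
\lambda^{-\ep_*}=\frac{1+\kappa}q\,\mu^{-\ep_*}\ge\frac{1+\kappa}q+\frac{0.99}N\log\frac1\mu.
\end{equation}
Also $b<0.911$ for $q=3$, $b<1.377$ for $q=5$, and $b<\frac13+\frac23\sqrt q$ always. In particular $b\le0.304q$.

\medskip\noindent\emph{Case 4: $\lambda_1\le\lambda\le qN/2$.}
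By (\ref{Wb}) and convexity, it is enough to check that $1/q+b/\lambda<\lambda^{-\ep_*}$ at the two endpoints. At $qN/2$ this follows from (\ref{target}), since $0.608<0.99\log2$. At $\lambda_1$ it is enough that $\lambda_1/q+b<\lambda_1^{2/3}$. For $q=3,5$ this reads $2.744/q+b<1.96$, which is true. For $7\le q\le24$ it follows from $8/q+\frac13+\frac23\sqrt q<4$, whose left side is convex in $\sqrt q$ and is less than $3.94$ at both ends. For $q\ge24$ it follows from $\frac23(1+\sqrt q)<(q/3)^{2/3}$.

\medskip\noindent\emph{Case 5: $1/2\le\mu\le1$.}
Write $\rho=\mu+g$. Since $0\le\rho\le1$, we have $\|g\|_2^2\le(1-\mu)\lambda N$, $\|g\|_1\le2(1-\mu)\lambda N$ and $g(0)\le1-\mu$. Expanding the quadratic form and using Lemma \ref{spec}, we obtain
$$\langle W\rho,\rho\rangle\le\mu^2(q-1)N^2+(1-\mu)\lambda N^2\Bigl(\frac4{3N}+\frac43\mu+b\Bigr).$$
As $N\ge9$, the first inequality of (\ref{Wb}) gives
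$$\frac\Sigma{\lambda^2}\le\frac{1+\kappa}q+\frac1{qN}\Bigl[\Bigl(b+\frac4{27}\Bigr)\Bigl(\frac1\mu-1\Bigr)+\frac43(1-\mu)\Bigr].$$
In this range $1/\mu-1\le1.443\log(1/\mu)$ and $1-\mu\le\log(1/\mu)$. So the bracket is at most $(0.44q+1.55)\log(1/\mu)\le0.96q\log(1/\mu)$. By (\ref{target}) we get $\Sigma\le\lambda^{2-\ep_*}$, strictly unless $\mu=1$. This proves Lemma \ref{key}.

\section{Proof of the $L^p-L^r$ identity (Theorem \ref{general})}
On the parabola, (\ref{rect}) becomes
\begin{equation}\label{sidon}
\|Ta\|_4^4=2\|a\|_2^4-\|a\|_4^4.
\end{equation}
Interpolation with the trivial $L^2-L^2$ and $L^1-L^\infty$ bounds gives $K_2(p,r)\le2^\ep$ when $p\le2$ and $0\le\ep\le1$. Fix any $\ep_1$ with $2/d<\ep_1<\min\{1,(r-2)/2\}$. At $\ep=\ep_1$ the first term in the theorem is less than $1$ for large $q$. By Remark \ref{mono}, it therefore suffices to classify the maximizers for $\ep_0\le\ep\le\ep_1$, where we may suppose that $\ep_0<\ep_1$. Then $p$ stays in a compact subset of $(1,2)$. Constants in this section may depend on $d,r,\ep_0,\ep_1$.

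We use two known estimates, for $E\subset V$:
\begin{gather}
\Lambda_4(E):=\Lambda_4(\one_E)\lesssim q^{-1}|E|^3+N|E|^2,\label{energy}\\
K_d(2,2+4/d)\lesssim N^{2/d}.\label{L2}
\end{gather}
The first is \cite[Lemma 2.2]{IKL20}. The second says that $R^*(2\to2+4/d)\lesssim1$, and is needed only when $r<4$. It is \cite[Theorem 1.1]{IKL20} for $d\ge8$ and \cite[Theorem 1.2]{Le26} for $d=6$. Since \cite{RS18} assumes that $q$ is prime, we prove the case $d=4$ in Subsection \ref{d4}. We also use the Tomas--Stein bound: for $X\subset\F^d$ and $1<p\le2$,
\begin{equation}\label{TS}
\|\one_XTf\|_{p'}^{p'}\le q^{-1}(1+q^{-n/2}|X|)\|f\|_p^{p'}.
\end{equation}
For $p=2$ this is Schur's test for the kernel $(d\sigma)^\vee(m-m')$ on $X\times X$. The other cases follow by interpolation with $\|Tf\|_\infty\le\|f\|_1$.

Three lemmas are needed. They are proved in Subsection \ref{lemmas}.

\begin{lemma}\label{flat}
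There is $c>0$ with the following property. If $1\le L\le qN$, $\|g\|_p\le1$ and $|g|^p\le1/(LN)$, then there is $X\subset\F^d$ with $|X|\lesssim L^{-c}q^{n/2}$ and $\|\one_{X^c}Tg\|_r^r\lesssim L^{-c}K$, where $X^c$ is the complement of $X$.
\end{lemma}

\begin{lemma}\label{inverse}
If $|E|\le k$ and $\Lambda_4(E)\ge\delta k^3>0$, then some translate of some $H$ contains at least $(\delta/2)^{C_d}k$ points of $E$.
\end{lemma}

\begin{lemma}\label{lift}
If $f\ne0$ is supported in $H^\perp$, then $\|Tf\|_r^r\le N^\ep K_2(p,r)\|f\|_p^r$. Equality requires $f$ to be a Gaussian times a lift of a maximizer for $K_2(p,r)$.
\end{lemma}

Consider a sequence of fields with $q\to\infty$, of exponents $\ep\in[\ep_0,\ep_1]$, and of maximizers $f$ with $\|f\|_p=1$. It is enough to show that infinitely many of these $f$ have the asserted form. We follow the scheme of Lions' concentration-compactness method.

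\medskip\noindent\emph{Step 1: a dichotomy.}
Fix $l\ge\max\{2,3/c\}$. By the pigeonhole principle there is $L\to\infty$, with $L^l\le\log q$, such that the part of $f$ where $1/(L^lN)<|f|^p\le1/(LN)$ has norm $o(1)$. Let $f^\sharp$ and $f^\flat$ be the parts above and below this range. Let $X$ be given by Lemma \ref{flat} for $f^\flat$ and $L^l$. Then $\|\one_{X^c}Tf^\flat\|_r^r=o(K)$, and
$$\|\one_XTf^\sharp\|_r^r\le q^{-d}|X|\,\|f^\sharp\|_1^r\le q^{-d}|X|(LN)^{1+\ep}\lesssim L^{-1}N^\ep=o(K).$$
Considering $X$ and its complement separately, we get $1\le\|f^\flat\|_p^r+\|f^\sharp\|_p^r+o(1)$. Since $r>2>p$, one of these two norms tends to $0$ along a subsequence.

In both cases we shall use the elementary inequality
\begin{equation}\label{taylor}
|u+v|^r\le|u|^r+r|u|^{r-2}\operatorname{Re}(\bar uv)+C\bigl(|u|^{r-2}|v|^2+|v|^r\bigr).
\end{equation}

\medskip\noindent\emph{Step 2: the case $\|f^\sharp\|_p\to0$.}
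By (\ref{TS}),
$$K\le(1+o(1))\|\one_XTf\|_r^r\le(1+o(1))q^{-1}\|Tf\|_\infty^{\ep p'}.$$
But $K\ge q^{n\ep-1}$ and $\|Tf\|_\infty\le q^{n/p'}$. So $R^*(p\to r)\to1$ and $q^{-n/p'}\|Tf\|_\infty\to1$. After multiplication by a Gaussian we therefore have $f=1+g$, where $g$ has mean zero and $\|f\|_{L^p(S,d\sigma)}\to1$. Put $\gamma=\|g\|_{L^p(S,d\sigma)}$.

In any $L^p$ space with $1<p\le2$ one has (see \cite{BCL94})
$$\|u+v\|^2+\|u-v\|^2\ge2\|u\|^2+2(p-1)\|v\|^2.$$
Take $v=g/2$ and $u=1+g/2$, so that $\|u\|\ge1$. This gives $\|f\|_{L^p(S,d\sigma)}^2\ge1+\frac{p-1}2\gamma^2$, and in particular $\gamma\to0$. Now sum (\ref{taylor}) over $m\ne0$, with $u=(d\sigma)^\vee$ and $v=(gd\sigma)^\vee$. There $|u|$ takes only one nonzero value, and $v(0)=0$, so the linear term sums to zero by Plancherel's theorem. By H\"older's inequality and (\ref{lower}),
$$(1+\kappa)\Bigl(1+\frac{p-1}2\gamma^2\Bigr)\le\sum_m|(fd\sigma)^\vee(m)|^r\le1+\kappa+C\bigl(\kappa^{1-2/r}\gamma^2+\gamma^r\bigr).$$
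Here $\kappa\to0$, because $n(r-2)/2>1$. Hence $\gamma=0$ for large $q$, and the maximizer is a Gaussian.

\medskip\noindent\emph{Step 3: the case $\|f^\flat\|_p\to0$.}
The part $g$ of $f$ where $|f|^p>L/N$ is supported on at most $N/L$ points. So $\|Tg\|_r^r\le\|g\|_{r'}^r\le(N/L)^\ep=o(K)$. Up to an error $o(K)$, we may thus restrict $f$ to
$$E=\{x:1/(LN)<|f(x)|^p\le L/N\},\qquad|E|\le LN.$$
Let $D$ be a large constant. Applying Lemma \ref{inverse} repeatedly with $k=LN$, we partition $E$ into a set $E_0$ with $\Lambda_4(E_0)\le L^{-D}N^3$ and $L^{O(1)}$ sets $E_i\subset x_i+H_i$, $i\ge1$.

Put $u_i=N^{-1/p'}T(f\one_{E_i})$ and write $\int$ for $N\E_m$, so that $\|T(f\one_{E_i})\|_r^r=N^\ep\int|u_i|^r$. We have
\begin{equation}\label{ui}
|u_i|\le L,\qquad\int|u_i|^2\le L,\qquad\int|u_iu_j|^2\le L^4N^{-3}\Lambda_{ij},
\end{equation}
where $\Lambda_{ij}$ counts the triples $(x,y,h)$ with $x,x+h\in E_i$, with $y,y-h\in E_j$, and with $Q(x+h)+Q(y-h)=Q(x)+Q(y)$. Since $\Lambda_{00}=\Lambda_4(E_0)$, H\"older's inequality gives $\int|u_0|^r=o(1)$ if $D$ is large.

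For $i,j\ge1$ the conditions force $h\in H_i\cap H_j\cap(x_i-x_j)^\perp$. Hence $\Lambda_{ij}\le N^3/q$, unless the affine spaces $\Pi_i=x_i+H_i^\perp$ and $\Pi_j$ coincide. Let $f_\Pi$ be the sum of the $f\one_{E_i}$ with $\Pi_i=\Pi$, and let $F_\Pi=Tf_\Pi$. By (\ref{ui}) and H\"older's inequality, $\|F_\Pi F_{\Pi'}\|_{r/2}^{r/2}\le L^{O(1)}q^{-c'}K$ for $\Pi\ne\Pi'$, with $c'>0$. Moreover $L\le\log q$ and
$$\Bigl|\sum_\Pi F_\Pi\Bigr|^r\le\sum_\Pi|F_\Pi|^r+L^{O(1)}\sum_{\Pi\ne\Pi'}|F_\Pi|^{r-2}|F_\Pi F_{\Pi'}|.$$
It follows that $K\le K\sum_\Pi\|f_\Pi\|_p^r+o(K)$. The $f_\Pi$ have disjoint supports, so one of them has norm $1-o(1)$.

After a translation, we can now write $f=f_0+f_1$ with $f_0=f\one_{H^\perp}$ and $\delta:=\|f_1\|_p^p\to0$. Under the translations $\xi\mapsto\xi+h$, $h\in H$, the function $Tf_0$ is invariant and $Tf_1$ has mean zero. So the linear term of (\ref{taylor}), with $u=Tf_0$ and $v=Tf_1$, again sums to zero. We obtain
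$$K\le K(1-\delta)^{r/p}+CK\delta^{2/p}\le K(1-\delta+C\delta^{2/p}).$$
Since $p$ stays away from $2$, we have $\delta=0$ for large $q$. Lemma \ref{lift} and (\ref{lower}) complete the proof of Theorem \ref{general}.

\subsection{Proofs of Lemmas \ref{flat}, \ref{inverse} and \ref{lift}}\label{lemmas}
\begin{proof}[Proof of Lemma \ref{flat}]
Split $g$ by size into pieces $g_\lambda$, for $\lambda=2^jL\le qN$ with $j\ge0$, so that $|g_\lambda|^p\le1/(\lambda N)$ and $g_\lambda$ is supported on at most $2\lambda N$ points. All the smallest values of $g$ go into the last piece. Put $u=(\lambda N)^{-1/p'}Tg_\lambda$ and write $\int$ for $\lambda N\E_m$. By Plancherel's theorem, (\ref{energy}) and (\ref{L2}),
$$|u|\le2,\quad\int|u|^2\le2,\quad\int|u|^4\lesssim q^{-1}+\lambda^{-1},\quad\int|u|^{2+4/d}\lesssim\lambda^{-2/d}.$$
Let $X_\lambda$ consist of $\lceil\lambda^{-1/10}q^{n/2}\rceil$ points where $|u|$ is largest. By the case $p=2$ of (\ref{TS}), we have $|u|^2\lesssim q^{1/2}\lambda^{-9/10}$ outside $X_\lambda$. So
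$$\int_{X_\lambda^c}|u|^4\lesssim\min\{q^{-1}+\lambda^{-1},\,q^{1/2}\lambda^{-9/10}\}\lesssim\lambda^{-3/5}.$$
Since $3/5>2/d$ and $r>2+4/d$, H\"older's inequality gives, for some $0<c\le1/10$,
$$\|\one_{X_\lambda^c}Tg_\lambda\|_r^r=(\lambda N)^\ep\int_{X_\lambda^c}|u|^r\lesssim(\lambda N)^\ep\lambda^{-2/d}\lambda^{-c}.$$
By (\ref{lower}), $(\lambda N)^\ep\lambda^{-2/d}\le K$ at $\lambda=1$ and at $\lambda=qN$, and hence in between. Take $X=\bigcup X_\lambda$ and sum the geometric series.
\end{proof}

\begin{proof}[Proof of Lemma \ref{inverse}]
We use induction on the dimension of a subspace $U\subset V$ which has a translate containing $E$. We begin with the familiar argument of popular differences. Regard $E$ as a subset of $S$, and for $v,w\in\F^d$ put $E_v=E\cap(E-v)$ and $E_{v,w}=E_v\cap(E_v-w)=E_{w,v}$. Then
$$\sum_w|E_{v,w}|=|E_v|^2,\qquad\sum_v|E_v|^2=\Lambda_4(E),\qquad\sum_w|E_{v,w}|^2=\Lambda_4(E_v).$$
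The set $Y=\{v:|E_v|\ge\delta k/4\}$ has at most $4k/\delta$ elements, and $\sum_{v,w\in Y}|E_{v,w}|\ge\delta k^3/2$. By the Cauchy--Schwarz inequality, $\sum_{v\in Y}\Lambda_4(E_v)\ge\delta^4k^4/64$. So at least $\delta^4k/128$ elements $v\in Y$ satisfy $\Lambda_4(E_v)\ge\delta^5k^3/512$. Call them good.

The function $\underline x\cdot\underline v$ is constant for $x\in E_v$. If $\underline v\notin U^\perp$ for some good $v$, we may therefore apply the induction hypothesis to $E_v$ and $U\cap\underline v^\perp$. Otherwise $\underline v$ lies in the isotropic subspace $U\cap U^\perp$ for every good $v$. This includes the case $U=0$. Then at least $\delta^5k^2/512$ pairs of points of $E$ are congruent modulo $U\cap U^\perp$, and one coset contains at least $\delta^5k/512$ points.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lift}]
Put $f_s(h)=f(h+se)$ and $\widehat f_s(\xi)=\sum_{h\in H}f_s(h)\chi(\xi\cdot h)$. Then
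$$Tf(\xi,t)=\sum_s\widehat f_s(\xi)\chi(s\,\xi\cdot e+ts^2Q(e)).$$
For uniformly distributed $\xi$, the number $\xi\cdot e$ is independent of the functional $h\mapsto\xi\cdot h$ on $H$. By the definition of $K_2$ and Minkowski's inequality,
$$\|Tf\|_r^r\le K_2\,\E_\xi\Bigl(\sum_s|\widehat f_s|^p\Bigr)^{r/p}\le K_2\Bigl(\sum_s\bigl(\E_\xi|\widehat f_s|^r\bigr)^{p/r}\Bigr)^{r/p}.$$
By the Hausdorff--Young and H\"older inequalities,
$$\E_\xi|\widehat f_s|^r\le\|\widehat f_s\|_\infty^{r-p'}\|f_s\|_p^{p'}\le N^\ep\|f_s\|_p^r.$$
Equality here makes $f_s$ a multiple of a character of $H$. Equality in Minkowski's inequality makes this character the same for all nonzero $f_s$.
\end{proof}

\subsection{Proof of the estimate (\ref{L2}) for $d=4$}\label{d4}
The argument is modelled on C\'ordoba's $L^2$ bound for lines in the plane. Choose coordinates in which $Q=x_1x_2+\theta x_3^2$ with $\theta\ne0$, and let $\|f\|_2=1$. In the dual coordinates, $Tf(y,z,w,t)=\sum_a\chi(ay)G_a(z+ta,w,t)$, where
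$$G_a(z,w,t)=\sum_{x_2,x_3}f(a,x_2,x_3)\chi(zx_2+wx_3+t\theta x_3^2).$$
The average $P_a(z)=\E_w|G_a|^2$ does not depend on $t$, and the numbers $u_a=\E_zP_a$ have sum $1$. Write $\E_w|G_a|^4=P_a(z)U_a(z,t)$, with $U_a=0$ where $P_a=0$. Then $\E_tU_a\le2P_a$ by (\ref{sidon}), and $\E_w|G_a|^3\le P_aU_a^{1/2}$. We apply the Hausdorff--Young inequality in $y$, Minkowski's inequality in $w$, and H\"older's inequality in $(z,t)$:
\begin{align*}
\|Tf\|_3^3&\le\E_{z,t}\Bigl(\sum_aP_a(z+ta)^{1/2}U_a(z+ta,t)^{1/4}\Bigr)^2\\
&\le\sum_{a,a'}\bigl(\E_{z,t}P_a(z+ta)P_{a'}(z+ta')\bigr)^{1/2}(4u_au_{a'})^{1/4}.
\end{align*}
The last average equals $u_au_{a'}$ for $a\ne a'$, and is at most $qu_a^2$ for $a=a'$. Hence
$$\|Tf\|_3^3\le\sqrt2\Bigl(\sum_au_a^{3/4}\Bigr)^2+\sqrt{2q}\sum_au_a^{3/2}\le2\sqrt{2q}.$$

\section{Proof of the $L^p-L^4$ identity in four dimensions (Theorem \ref{four})}
We need the constant for the parabola. For functions on two points, with $4/p=\log_26$, the next lemma is essentially the elementary inequality of Kane and Tao (\cite{KT17}).

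\begin{lemma}\label{parabola}
If $0<\ep\le2/3$, then $K_2(p,4)=\max\{1,\frac34\,2^\ep\}$. Every maximizer is a point mass or has exactly two nonzero values, of equal modulus.
\end{lemma}

Assume the lemma for now. With Theorem \ref{general}, it proves Theorem \ref{four} for $1/3\le\ep\le2/3$. At $\ep=2/3$ only Gaussians are maximizers for large $q$, so Remark \ref{mono} covers larger $\ep$. For $\ep\le0$ we have $K=1$ as before. Finally let $0<\ep<1/3$, $\|f\|_p=1$ and $\rho=|f|^p$. H\"older's inequality in (\ref{rect}) gives
$$\Lambda_4(f)\le\Lambda_4(\rho^{3/4})^{1-3\ep}\Lambda_4(\rho^{2/3})^{3\ep}\le q^\ep.$$
Equality forces $\rho^{2/3}$ to be a maximizer for $\ep=1/3$. Then $|f|=\one_H$ up to symmetries, and the phase is determined as in Section 4.

It remains to prove Lemma \ref{parabola}. The two kinds of functions in the statement give the two values. For a general $a$, put $b_s=|a(s)|^2$, normalize so that $\sum b_s=1$, and let $I=\sum b_s^2$. Then $\|Ta\|_4^4=2-I$ by (\ref{sidon}), and $\|a\|_p^p=\sum b_s\varphi(b_s)$, where $\varphi(x)=x^{p/2-1}$ is strictly convex and the sum is over the support of $a$.

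Suppose that $I\le1/2$. By Jensen's inequality, $\|Ta\|_4^4/\|a\|_p^4\le(2-I)I^{1-\ep}$. Since $\ep\le2/3$, the right side is strictly increasing on $(0,1/2]$. So the quotient is at most $\frac34\,2^\ep$, with equality only if two of the $b_s$ equal $1/2$.

If $I=1$, then $a$ is a point mass. Suppose that $1/2<I<1$, and choose $x>y>0$ with $x+y=1$ and $x^2+y^2=I$. The largest $b_s$ is at least $I$ and satisfies $b_s^2+(1-b_s)^2\ge I$. So it is at least $x$, and all the others are at most $y$. The affine function $\ell$ which agrees with $\varphi$ at $x$ and $y$ lies below $\varphi$ outside $(y,x)$. Hence
$$\|a\|_p^p\ge\sum b_s\ell(b_s)=x\ell(x)+y\ell(y)=x^{p/2}+y^{p/2}.$$
The quotient for $a$ is therefore at most that for a function with the two values $e^{\tau}$ and $e^{-\tau}$, for some $\tau>0$. The latter equals
$$\Phi(\tau)=\frac{2\cosh4\tau+4}{(2\cosh p\tau)^{4/p}}.$$
The derivative $\Phi'(\tau)$ has the sign of $\sinh((4-p)\tau)/\sinh(p\tau)-2$, which is strictly increasing because $p<2$. So $\Phi(\tau)<\max\{\Phi(0),\Phi(\infty)\}=\max\{\frac34\,2^\ep,1\}$. This proves Lemma \ref{parabola} and Theorem \ref{four}.

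\begin{thebibliography}{99}

\bibitem{BCL94} K. Ball, E. Carlen and E. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. \textbf{115} (1994), 463--482.

\bibitem{Bi25} C. Biswas, E. Carneiro, T. Flock, D. Oliveira e Silva, B. Stovall and J. Tautges, \emph{Sharp endpoint extension inequalities for the moment curve on finite fields}, arXiv:2508.08377.

\bibitem{CQ14} M. Christ and R. Quilodr\'an, \emph{Gaussians rarely extremize adjoint Fourier restriction inequalities for paraboloids}, Proc. Amer. Math. Soc. \textbf{142} (2014), 887--896.

\bibitem{Fo07} D. Foschi, \emph{Maximizers for the Strichartz inequality}, J. Eur. Math. Soc. \textbf{9} (2007), 739--774.

\bibitem{GI25} C. Gonz\'alez-Riquelme and T. Ismoilov, \emph{Maximizers of the $L^2\to L^4$ Fourier extension inequality for cones in finite fields}, arXiv:2509.05600.

\bibitem{GO24} C. Gonz\'alez-Riquelme and D. Oliveira e Silva, \emph{Sharp extension inequalities on finite fields}, arXiv:2405.16647.

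\bibitem{IK10} A. Iosevich and D. Koh, \emph{Extension theorems for paraboloids in the finite field setting}, Math. Z. \textbf{266} (2010), 471--487; arXiv:0805.0814.

\bibitem{IKL20} A. Iosevich, D. Koh and M. Lewko, \emph{Finite field restriction estimates for the paraboloid in high even dimensions}, J. Funct. Anal. \textbf{278} (2020); arXiv:1712.05549.

\bibitem{KT17} D. Kane and T. Tao, \emph{A bound on partitioning clusters}, Electron. J. Combin. \textbf{24} (2017); arXiv:1702.00912.

\bibitem{LL12} A. Lewko and M. Lewko, \emph{Endpoint restriction estimates for the paraboloid over finite fields}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2013--2028.

\bibitem{Le26} M. Lewko, \emph{A bilinear approach to the finite field restriction problem, II}, arXiv:2606.22882.

\bibitem{MT04} G. Mockenhaupt and T. Tao, \emph{Restriction and Kakeya phenomena for finite fields}, Duke Math. J. \textbf{121} (2004), 35--74.

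\bibitem{Ro26} P. Ronda, \emph{Sharp $L^2\to L^4$ extension inequality for quadratic surfaces in finite fields}, arXiv:2609.13023.

\bibitem{RS18} M. Rudnev and I. Shkredov, \emph{On the restriction problem for discrete paraboloid in lower dimension}, Adv. Math. \textbf{339} (2018), 657--671.

\end{thebibliography}
\end{document}
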